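\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\TL}{\mathrm{TL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\title{Rotation eigenvalues of subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The planar algebra of a subfactor of index greater than four splits into irreducible annular Temperley--Lieb modules. Apart from the vacuum, each module is labelled by a weight $n$ and an $n$th root of unity. Jones computed the number of summands of each weight from the principal graph. We determine, up to finitely many exceptions, which roots of unity appear. For an irreducible subfactor whose standard invariant is not Temperley--Lieb, all but finitely many of the modules occur. Moreover, the $n$ multiplicities in weight $n$ agree up to an exponentially small relative error. Neither finite depth nor amenability is assumed. The proof bounds the trace of every nontrivial power of rotation, using the three-distance partition of the boundary circle and a lower estimate for the Green function of the principal graph.
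\end{abstract}
\maketitle

\section{Introduction}

Let $N\subset M$ be an irreducible inclusion of $\mathrm{II}_1$ factors of finite index $\delta^2>4$, with Jones tower $N\subset M=M_0\subset M_1\subset\cdots$. The spaces $P_n=N'\cap M_{n-1}$ are the $n$-box spaces of a planar algebra $P$ of modulus $\delta$ \cite{J99}. An element of $P_n$ is drawn as a disc with $2n$ strings. Turning the disc by two strings defines a unitary $\rho$ on $P_n$, called {\it rotation}, with $\rho^n=I$. An element has {\it lowest weight} if it becomes zero whenever two neighbouring strings are joined by a cap. These elements form a $\rho$-invariant subspace $W_n\subset P_n$. We write
\[
a_n=\dim W_n,\qquad m_{n,\omega}=\dim\ker(\rho-\omega I)|_{W_n}\qquad(\omega^n=1).
\]

Jones showed that these numbers describe $P$ completely as a module over the annular Temperley--Lieb category \cite{J01}. The module $P$ is the direct sum of the Temperley--Lieb subalgebra and of $m_{n,\omega}$ copies of an irreducible module $V^{n,\omega}$, for every $n\geq1$ and every $n$th root of unity $\omega$. He also gave a formula for $a_n=\sum_\omega m_{n,\omega}$ in terms of the principal graph $\Gamma$. The formula says nothing about the individual terms of this sum. It leaves the basic question about the decomposition unanswered: {\it which of the modules $V^{n,\omega}$ occur in a subfactor planar algebra, and how often?}

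Most of what is known concerns the first weight with $W_n\neq0$. There the eigenvalue is tightly constrained, and the constraints are among the main obstructions used to classify subfactors of small index; see Jones \cite{J12} and Penneys \cite{Pen15}. At finite depth, traces of powers of rotation are the generalized Frobenius--Schur indicators of Ng and Schauenburg \cite{NS07,NS10}. They can be read off from the modular data of the Drinfeld center, and Barter, Jones and Tucker obtained multiplicity formulas in this way \cite{BJT18}. At infinite depth such modular data are not available. For Hadamard subfactors, Bisch and Nicoara proved that $|\Tr(\rho|_{P_n})|$ is at most the index \cite{BN1,BN2}. They deduced that such a subfactor is Temperley--Lieb if $\rho$ is the identity on $W_n$ for infinitely many odd $n$. An estimate for $\Tr\rho$ alone, however, does not show that any prescribed eigenvalue is present.

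We answer the question for every irreducible subfactor of finite index greater than four, in all but finitely many weights. We say that $P$ is Temperley--Lieb if it is spanned by Temperley--Lieb diagrams. This is equivalent to $\Gamma=A_\infty$, and in that case every $W_n$ is zero.

\begin{theorem}\label{thm:main}
Let $P$ be the planar algebra of an irreducible subfactor of finite index greater than four, and suppose that $P$ is not Temperley--Lieb. Then $\|\Gamma\|=\lambda+\lambda^{-1}$ for some $\lambda>1$, and $a_n^{1/n}\to\lambda^2$. There are constants $C>0$ and $1<\eta<\lambda^2$ such that
\[
\Bigl|\,m_{n,\omega}-\frac{a_n}{n}\Bigr|\leq C\eta^{\,n}
\qquad\text{for all $n\geq1$ and all $\omega$ with $\omega^n=1$.}
\]
In particular, $P$ contains all but finitely many of the modules $V^{n,\omega}$.
\end{theorem}

The assertion about the growth of $a_n$ is essentially contained in \cite[Section~6]{BN1}. The new part is the estimate for $m_{n,\omega}$, and its main content is at infinite depth.

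\begin{corollary}\label{cor:missing}
An irreducible subfactor of finite index greater than four has Temperley--Lieb standard invariant if and only if, for infinitely many $n$, some $n$th root of unity is not an eigenvalue of $\rho$ on $W_n$.
\end{corollary}
\begin{proof}
In the Temperley--Lieb case $W_n=0$ for all $n\geq1$. Otherwise Theorem~\ref{thm:main} gives $m_{n,\omega}>0$ for all $\omega$ once $n$ is large.
\end{proof}

Thus a proof that a standard invariant is minimal need not show that rotation is trivial on $W_n$. It is enough to exclude one eigenvalue in infinitely many weights. Exceptions in low weight do occur, since $W_n=0$ whenever $n$ does not exceed the supertransitivity. Our constants depend on $P$, and we obtain no bound for the last exceptional weight in terms of the index alone.

Here is an outline of the argument. By Fourier inversion on $\Z/n$, we must show that $\Tr(\rho^a|_{W_n})$ is exponentially smaller than $a_n$ for every $0<a<n$. We cut the boundary circle into a bounded number of intervals which $\rho^a$ moves along at most two chains. The partition comes from the Farey neighbours of $a/n$, as in the three-distance theorem \cite{S58}. A term contributes to the trace only if all intervals of a chain carry the same simple bimodule. We then show that such repetition is exponentially rare. The reason is that a geodesic in $\Gamma$ must pass branch points with positive density, and each branch point offers an additional detour. This last step is in the spirit of Kesten's pattern theorem \cite{K63}.

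Section~\ref{sec:annular} fixes notation and states the results that we quote. In Section~\ref{sec:indicators} we express traces on $W_n$ through indicators. Section~\ref{sec:walks} contains the estimates for walks on $\Gamma$, and Section~\ref{sec:trace} treats the powers of rotation of large order. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}.

\section{Annular multiplicities}\label{sec:annular}

Let $\cC$ be the rigid $C^*$-tensor category of $N$-$N$ bimodules generated by $Y=L^2(M)$. We take it to be strict, equip it with its standard spherical structure, and abbreviate tensor powers by $Y^l$. The unnormalized categorical trace is denoted by $\tr$, and $\Tr$ is the trace of a linear map. The dimension $d(Z)=\tr(1_Z)$ satisfies $d(Y)=\delta^2$, and $d(v)\geq1$ for simple $v$.

The simple objects of $\cC$ are the even vertices of $\Gamma$, and the unit $\one$ is the root $*$. Let $A$ be the adjacency matrix of $\Gamma$, and let $|v|$ be the distance from $*$ to a vertex $v$. If $[Z:v]$ denotes the multiplicity of $v$ in $Z$, then
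\begin{equation}\label{eq:paths}
[v\otimes Y^l:w]=(A^{2l})_{vw}.
\end{equation}
For each $Z$ and each simple $v$, we choose a set $B(v,Z)$ of $[Z:v]$ isometries $v\to Z$ with orthogonal ranges. Thus $\sum_v\sum_{\alpha\in B(v,Z)}\alpha\alpha^*=1_Z$.

Put $\langle Z_1,\ldots,Z_h\rangle=\Hom(\one,Z_1\otimes\cdots\otimes Z_h)$. Bending the last string around to the front gives a unitary
\[
r:\langle Z_1,\ldots,Z_h\rangle\longrightarrow\langle Z_h,Z_1,\ldots,Z_{h-1}\rangle .
\]
It is natural in each argument, and $h$ successive steps give the identity. Moving a tensor product in one step is the same as moving its factors one at a time. We use the standard identification $P_n=\Hom(\one,Y^n)$, oriented so that $\rho=r$.

Define monic polynomials $q_j$, $j\geq1$, by $q_j(2+t+t^{-1})=t^j+t^{-j}$. The binomial theorem gives
\begin{equation}\label{eq:binomial}
x^l=\binom{2l}{l}+\sum_{i=1}^l\binom{2l}{l-i}q_i(x).
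\end{equation}
From $q_{j+1}=(x-2)q_j-q_{j-1}$, with $q_0=2$, we see that the absolute values of the coefficients of $q_j$ add up to at most $4^j$ for $j\geq1$. Let $Y_j\subset Y^j$ be the range of the Jones--Wenzl projection on $2j$ strings. In the fusion ring,
\begin{equation}\label{eq:JW}
Y_j=\one+q_1(Y)+\cdots+q_j(Y).
\end{equation}
Moreover $Y^l\cong\bigoplus_{j\leq l}Y_j^{\oplus c_{l,j}}$, where $c_{l,j}$ counts the walks of length $2l$ on $A_\infty$ from the endpoint to the vertex at distance $2j$.

For $0\leq j\leq n$, a {\it pattern of weight $j$} is a system of $n-j$ disjoint arcs in an annulus with $2n$ outer boundary points, such that the remaining $2j$ points can be joined to the inner boundary without crossings. Each arc cuts off an interval of the outer boundary. Recording the first point of each of these intervals gives a rotation-equivariant bijection between patterns of weight $j$ and subsets of $\Z/2n$ with $n-j$ elements. For a pattern $\pi$ of weight $j\geq1$, choose an annular tangle $T_\pi:P_j\to P_n$ with these arcs and $2j$ through strings. Any two choices differ by a power of $\rho$ on $P_j$.

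\begin{theorem}[{Jones \cite[Sections~3 and~5]{J01}}]\label{thm:jones}
The Temperley--Lieb diagrams form a basis of the subspace $\TL_n\subset P_n$ that they span. Each $T_\pi$ is injective on $W_j$, and
\[
P_n=\TL_n\oplus\bigoplus_{j=1}^n\ \bigoplus_{\pi\text{ of weight }j}T_\pi(W_j).
\]
\end{theorem}

Let $\mu$ be the spectral measure of $A^2$ at the basis vector $e_*$. Irreducibility gives $\int q_1\,d\mu=-1$. Taking dimensions in Theorem~\ref{thm:jones} and comparing with \eqref{eq:binomial} gives
\begin{equation}\label{eq:moment}
a_n=\int q_n\,d\mu\qquad(n\geq2);
\end{equation}
see \cite[Theorem~6.3]{J01} and \cite[(6.2)]{BN1}. We also quote the following criterion.

\begin{proposition}[{Bisch--Nicoara \cite[Proposition~6.1]{BN1}}]\label{prop:BN}
Let $P$ come from an irreducible subfactor of finite index greater than four. If $(a_n)$ is bounded along an infinite subsequence, then $\Gamma=A_\infty$.
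\end{proposition}

From now on we assume that $P$ is not Temperley--Lieb, and we put $\gamma=\|A\|\leq\delta$.

\begin{lemma}\label{lem:growth}
We have $\gamma=\lambda+\lambda^{-1}$ with $\lambda>1$, and $a_n^{1/n}\to\lambda^2$. There is a $j$ with $[Y_j:\one]\geq2$.
\end{lemma}
\begin{proof}
For every vertex $v$ we have $(A^{2l})_{vv}\leq(A^{2l+2|v|})_{**}$. Hence the largest point of the support of $\mu$ is $\gamma^2$. On $[0,4]$ we have $|q_n|\leq2$. If $\gamma\leq2$, then \eqref{eq:moment} would make $(a_n)$ bounded, contrary to Proposition~\ref{prop:BN}. So $\gamma=\lambda+\lambda^{-1}$ with $\lambda>1$.

Let $1<\lambda'<\lambda$. The interval $[(\lambda'+1/\lambda')^2,\gamma^2]$ has measure $\varepsilon>0$, and $q_n\geq-2$ on $[0,\infty)$. Therefore
\[
\varepsilon\lambda'^{\,2n}-2\leq a_n\leq2\lambda^{2n}\qquad(n\geq2),
\]
which proves the limit. Finally, \eqref{eq:JW} and \eqref{eq:moment} give $[Y_j:\one]=a_2+\cdots+a_j$, and this tends to infinity.
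\end{proof}

\section{Indicators and lowest-weight spaces}\label{sec:indicators}

Fix coprime integers $0<s<k$. For an object $Z$, define the indicator
\[
\nu(Z)=\nu_{k,s}(Z)=\Tr\bigl(r^s|_{\Hom(\one,Z^k)}\bigr).
\]
Since $r$ is unitary,
\begin{equation}\label{eq:trivial}
|\nu(Z)|\leq\dim\Hom(\one,Z^k).
\end{equation}
Indicators are additive \cite{NS07}. To see this, decompose each of the $k$ factors of $Z^k$ using the sets $B(v,Z)$. The operator $r^s$ permutes the resulting summands of $\Hom(\one,Z^k)$. Because $s$ generates $\Z/k$, a summand is preserved only when the same isometry is used in every position. Hence
\begin{equation}\label{eq:additive}
\nu(Z)=\sum_v[Z:v]\,\nu(v),
\end{equation}
and $\nu$ extends linearly to the fusion ring. Note that $\nu(\one)=1$ and $\nu(Y^l)=\Tr(\rho^{sl}|_{P_{kl}})$.

The next lemma extends \cite[Lemma~5.2]{BN1}, which is the case $s=l=1$ with $k$ odd.

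\begin{lemma}\label{lem:indicator}
For every $l\geq1$,
\[
\Tr(\rho^{sl}|_{W_{kl}})=\nu\bigl(q_l(Y)\bigr)=\nu(Y_l)-\nu(Y_{l-1}).
\]
\end{lemma}
\begin{proof}
Put $n=kl$. We compute the trace of $\rho^{sl}$ on $P_n$ from Theorem~\ref{thm:jones}. This operator permutes the spaces $T_\pi(W_j)$ according to its action on patterns. A pattern is fixed exactly when the corresponding subset of $\Z/2n$ is invariant under translation by $2l$. The subset then has cardinality divisible by $k$. So $j=ki$ for some $i$, and there are $\binom{2l}{l-i}$ fixed patterns of that weight.

Let $\pi$ be a fixed pattern of weight $ki>0$. Any $2l$ consecutive outer points include exactly $2i$ ends of through strings. Turning the outer boundary by $2sl$ points therefore has the same effect as turning the inner boundary by $2si$ points. That is, $\rho^{sl}T_\pi=T_\pi\rho^{si}$, and $\pi$ contributes $\Tr(\rho^{si}|_{W_{ki}})$.

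On $\TL_n$ the trace is the number of invariant diagrams. The rotation group of order $k$ acts on the dual tree of such a diagram. No nontrivial element preserves a string, since the two ends of a string have opposite parity and rotation preserves parity. Hence the tree has exactly one fixed vertex. Removing a small disc from the corresponding region gives a bijection between invariant diagrams and fixed patterns of weight zero. There are $\binom{2l}{l}$ of these. Altogether,
\[
\nu(Y^l)=\binom{2l}{l}+\sum_{i=1}^l\binom{2l}{l-i}\Tr(\rho^{si}|_{W_{ki}}).
\]
Apply $\nu$ to \eqref{eq:binomial} with $x=Y$ and compare. Induction on $l$ gives the first equality, and \eqref{eq:JW} gives the second.
\end{proof}

\section{Walks on the principal graph}\label{sec:walks}

Popa proved that, at index greater than four, the only principal graph of an extremal subfactor with an $A_\infty$ tail is $A_\infty$ itself \cite{P95}. We need a version for finite segments. Degrees of vertices are counted with multiplicity.

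\begin{lemma}\label{lem:branch}
There is an integer $L$ such that any $L$ consecutive interior vertices of a geodesic in $\Gamma$ include a vertex of degree at least three.
\end{lemma}
\begin{proof}
Choose $j$ with $[Y_j:\one]\geq2$, and put $L=2j+2$. Suppose that $L$ consecutive interior vertices of a geodesic all have degree two. Among them is an even vertex $v$ whose ball of radius $j$ is a path centred at $v$. For $l\leq j$ we then have $(A^{2l})_{vv}=\binom{2l}{l}$. By \eqref{eq:binomial}, this implies $q_i(A^2)_{vv}=0$ for $1\leq i\leq j$. Equations \eqref{eq:paths} and \eqref{eq:JW} now give $[v\otimes Y_j:v]=1$. But $Y_j$ contains two copies of $\one$, so this multiplicity is at least two.
\end{proof}

We now fix constants for the rest of the paper. First choose $\kappa$ with
\[
1<\kappa\leq\lambda,\qquad \kappa^L\leq1+(4\lambda)^{-2}.
\]
Next choose $u\in[(2\lambda)^{-1},\lambda^{-1})$ so close to $\lambda^{-1}$ that
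\begin{equation}\label{eq:eta}
\eta:=\frac1{\kappa u^2}<\lambda^2 .
\end{equation}
Then $\kappa u<1$ and $\eta>1$. The number $z=u/(1+u^2)$ satisfies $(4\lambda)^{-1}\leq z<\gamma^{-1}$. Hence the Green function
\[
G(v)=\sum_{t\geq0}z^t(A^t)_{*v}
\]
is finite and positive at every vertex, and $G=e_*+zAG$.

\begin{lemma}\label{lem:upper}
For every simple $v\in\cC$ and every $j\geq0$,
\begin{equation}\label{eq:GJW}
u^{2j}\,[Y_j:v]\leq G(v).
\end{equation}
For every $h\geq1$,
\begin{equation}\label{eq:Gsum}
\sum_{v_1,\ldots,v_h}G(v_1)\cdots G(v_h)\dim\langle v_1,\ldots,v_h\rangle\leq(1-z^2\gamma^2)^{-h},
\end{equation}
where the sum runs over simple objects of $\cC$.
\end{lemma}
\begin{proof}
By \eqref{eq:paths}, $G(v)=\sum_lz^{2l}[Y^l:v]$. The Green function of $A_\infty$ is $\sum_lc_{l,j}z^{2l}=(1+u^2)u^{2j}$. Therefore $G(v)=(1+u^2)\sum_ju^{2j}[Y_j:v]$, which proves \eqref{eq:GJW}. The left side of \eqref{eq:Gsum} equals
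\[
\sum_{l_1,\ldots,l_h\geq0}z^{2(l_1+\cdots+l_h)}\dim\Hom(\one,Y^{l_1+\cdots+l_h}),
\]
and $\dim\Hom(\one,Y^l)=(A^{2l})_{**}\leq\gamma^{2l}$.
\end{proof}

On $A_\infty$ the Green function decays like $u^{|v|}$. The branch points make it decay at a strictly slower exponential rate on $\Gamma$.

\begin{proposition}\label{prop:green}
With $c=(1-u^2)\kappa^{-L}$, every vertex $v$ satisfies
\[
G(v)\geq c\,(\kappa u)^{|v|}.
\]
\end{proposition}
\begin{proof}
We have $G(*)\geq1$, so assume that $p=|v|\geq1$. Take a geodesic $*=v_0,v_1,\ldots,v_p=v$, and put $g_i=G(v_i)$. For $0<i<p$, let $\epsilon_i=1$ if $v_i$ has degree at least three, and let $\epsilon_i=0$ otherwise. Every neighbour $w$ of $v_i$ satisfies $G(w)\geq zg_i$. The equation $G=e_*+zAG$ therefore gives
\[
g_i\geq z(g_{i-1}+g_{i+1})+\epsilon_iz^2g_i\quad(0<i<p),\qquad g_p\geq zg_{p-1}.
\]
In terms of the ratios $x_i=g_i/g_{i-1}$, these inequalities read
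\[
\frac1{x_i}\leq\frac1z-x_{i+1}-\epsilon_iz\quad(0<i<p),\qquad x_p\geq z.
\]

Put $\sigma_h=u(1-u^{2h})/(1-u^{2h+2})$. Then $\sigma_1=z$, $\sigma_h\geq z$ and $\sigma_{h+1}^{-1}=z^{-1}-\sigma_h$. If $x_{i+1}\geq\sigma_{p-i}$, it follows that
\[
0<\frac1{x_i}\leq\frac1{\sigma_{p-i+1}}-\epsilon_iz\leq\frac{1-\epsilon_iz^2}{\sigma_{p-i+1}}.
\]
By downward induction, $x_i\geq(1+\epsilon_iz^2)\sigma_{p-i+1}$ for $0<i<p$.

The product $\sigma_1\cdots\sigma_p$ telescopes and is at least $(1-u^2)u^p$. Lemma~\ref{lem:branch} gives $\sum_i\epsilon_i\geq\lfloor(p-1)/L\rfloor\geq p/L-1$. Since $1+z^2\geq\kappa^L$, we conclude that
\[
G(v)\geq x_1\cdots x_p\geq(1-u^2)\,u^p\kappa^{p-L}.\qedhere
\]
\end{proof}

Put $K=c^{-1}(1-z^2\gamma^2)^{-1}\geq1$. The estimates above already control rotations of bounded order.

\begin{proposition}\label{prop:small}
Let $0<s<k$ be coprime, and let $n=kl$ with $l\geq1$. Then
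\[
|\Tr(\rho^{sl}|_{W_n})|\leq2K^k\eta^{\,n}.
\]
\end{proposition}
\begin{proof}
If $v$ occurs in $Y_j$, then $|v|\leq2j$, and so $G(v)\geq c(\kappa u)^{2j}$. Together with \eqref{eq:GJW}, this gives
\[
[Y_j:v]\leq u^{-2j}\bigl(c(\kappa u)^{2j}\bigr)^{1-k}G(v)^k.
\]
We use \eqref{eq:additive} and \eqref{eq:trivial}, and then the terms $v_1=\cdots=v_k$ of \eqref{eq:Gsum}. The result is
\[
|\nu(Y_j)|\leq\sum_v[Y_j:v]\dim\Hom(\one,v^k)\leq K^ku^{-2jk}\kappa^{-2j(k-1)}.
\]
Since $2(k-1)\geq k$, the right side is at most $K^k\eta^{jk}$. Apply Lemma~\ref{lem:indicator} with $j=l$ and $j=l-1$.
\end{proof}

\section{The trace of rotation}\label{sec:trace}

The factor $K^k$ makes Proposition~\ref{prop:small} useless when $k$ is comparable to $n$, for instance when $n$ is prime. For these rotations we need a norm estimate that does not depend on the length of a block. It reflects the unitarity of rotation in the annular algebra of $\cC$ (see \cite{GJ16}), but we give a direct proof.

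\begin{lemma}\label{lem:exchange}
Let $U=Y^j$ and $V=Y^m$ with $m\geq1$, so that $U\otimes V=V\otimes U$. For a simple object $v$, put
\[
t_v=\sum_{\alpha\in B(v,U)}(1_V\otimes\alpha^*)(\alpha\otimes1_V):\ v\otimes V\longrightarrow V\otimes v .
\]
Then $\|t_v\|\leq d(V)$.
\end{lemma}
\begin{proof}
Let $E$ denote the unnormalized partial trace over the last $m$ factors $Y$. Define a linear map $\Phi_j$ on $\End(Y^j)$ by $\Phi_j(g)=E(1_V\otimes g)$. The elements $d(v)^{-1/2}\beta\alpha^*$, with $\alpha,\beta\in B(v,U)$, form an orthonormal basis of $\End(U)$ for the inner product defined by $\tr$. Computing in this basis gives
\[
\Tr\Phi_j=\sum_v\frac1{d(v)}\sum_{\alpha,\beta}\tr\bigl((1_V\otimes\beta\alpha^*)(\alpha\beta^*\otimes1_V)\bigr)
=\sum_v\frac{\tr(t_v^*t_v)}{d(v)}.
\]

We claim that $\Tr\Phi_j=d(V)$. If $j<m$, then $\Phi_j(g)=d(Y)^{m-j}\tr(g)1$. This map has rank one and trace $d(Y)^m$. If $j\geq m$, let $\iota:\End(Y^{j-m})\to\End(Y^j)$ be given by $\iota(g)=1_V\otimes g$. Then $\Phi_j=\iota E$ and $\Phi_{j-m}=E\iota$, so the two maps have the same trace. The claim follows by induction.

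In particular, $\tr(t_v^*t_v)\leq d(v)d(V)$. If a simple object $x$ occurs in $v\otimes V$, then $v$ occurs in $x\otimes\overline V$, and so $d(x)\geq d(v)/d(V)$. Every nonzero projection in $\End(v\otimes V)$ thus has trace at least $d(v)/d(V)$. Applying this to the top spectral projection of $t_v^*t_v$ gives $\|t_v\|^2\leq d(V)^2$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $Q\geq1$ and $0<a<n$ be integers. Suppose that $a/n$, in lowest terms, has denominator greater than $Q$. Then
\[
|\Tr(\rho^a|_{P_n})|\leq K^{2Q}\,\delta^{4n/Q}\,(\kappa u)^{-2n}.
\]
\end{proposition}
\begin{proof}
We first partition the boundary, then compute the trace, and finally estimate it.

\emph{The partition.}
Let $p/h<a/n<p'/h'$ be the neighbours of $a/n$ in the Farey series of order $Q$. By \cite[Chapter~III]{HW},
\[
1\leq h,h'\leq Q,\qquad h+h'>Q,\qquad p'h-ph'=1 .
\]
The integers $\ell=p'n-h'a$ and $\ell'=ha-pn$ are positive, and
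\begin{equation}\label{eq:towers}
h\ell+h'\ell'=n,\qquad \min(\ell,\ell')<n/Q .
\end{equation}
Number the factors of $Y^n$ by $\Z/n$, so that $\rho$ moves position $x$ to $x+1$. Consider the intervals
\[
I_i=ia+[0,\ell),\qquad J_i=ia+[\ell,\ell+\ell').
\]
Since $ha\equiv\ell'$ and $h'a\equiv-\ell$ modulo $n$, we have $J_{h'}=[0,\ell')$ and $I_h=[\ell',\ell+\ell')$. Thus the interval $[0,\ell+\ell')$ is the disjoint union of $I_0$ and $J_0$, and also of $J_{h'}$ and $I_h$.

Let $\varphi$ be the sum of the indicator functions of
\begin{equation}\label{eq:blocks}
I_0,\ldots,I_{h-1},\ J_0,\ldots,J_{h'-1}.
\end{equation}
The preceding observation shows that $\varphi$ is invariant under translation by $a$. We have $\varphi\geq1$ on $[0,\ell+\ell')$. This interval meets every orbit of the translation, because $\gcd(a,n)$ divides $\ell'$. Hence $\varphi\geq1$ everywhere. By \eqref{eq:towers} the values of $\varphi$ add up to $n$, so the intervals \eqref{eq:blocks} partition $\Z/n$. Translation by $a$ carries each $I_i$ to $I_{i+1}$ and each $J_i$ to $J_{i+1}$. It changes the partition only by replacing the first two blocks $I_0,J_0$ with $J_{h'},I_h$.

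\emph{The trace.}
Put $U=Y^\ell$ and $V=Y^{\ell'}$. Then $Y^n$ is a tensor product of $h$ copies of $U$ and $h'$ copies of $V$, in the order prescribed by the partition. Choose an isometry $\alpha_i\in\bigcup_vB(v,U)$ for each block $I_i$, and an isometry $\beta_i\in\bigcup_wB(w,V)$ for each block $J_i$. The tensor products of these isometries decompose $P_n$ orthogonally into summands indexed by the choices.

Compress $\rho^a$ to one of these summands. By naturality of rotation, the compression is a rotation of the $h+h'$ simple objects, followed by a tensor product of morphisms. These morphisms are $\alpha_i^*\alpha_{i-1}$ on $I_i$ for $0<i<h$, then $\beta_i^*\beta_{i-1}$ on $J_i$ for $0<i<h'$, and
\[
(\alpha_0^*\otimes\beta_0^*)(\beta_{h'-1}\otimes\alpha_{h-1})
\]
on the first two blocks. The compression is therefore zero unless all $\alpha_i$ are equal and all $\beta_i$ are equal.

For simple $v,w$, let $D(v,w)$ be the space $\langle v,w,\ldots\rangle$ with $v$ in every block $I_i$ and $w$ in every block $J_i$. Let $r_{v,w}$ be the unitary rotation of blocks described above. It maps $D(v,w)$ onto the corresponding space with the first two entries interchanged. We have shown that
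\[
\Tr(\rho^a|_{P_n})=\sum_{v\subset U,\ w\subset V}\Tr\bigl((t_{v,w}\otimes1)\,r_{v,w}\,|_{D(v,w)}\bigr),
\]
where
\[
t_{v,w}=\sum_{\alpha\in B(v,U)}\ \sum_{\beta\in B(w,V)}(\alpha^*\otimes\beta^*)(\beta\otimes\alpha):\ w\otimes v\longrightarrow v\otimes w .
\]

\emph{The estimate.}
Suppose that $\ell'\leq\ell$. In the notation of Lemma~\ref{lem:exchange},
\[
t_{v,w}=\sum_{\beta\in B(w,V)}(1_v\otimes\beta^*)\,t_v^*\,(\beta\otimes1_v).
\]
There are at most $d(V)$ terms, so $\|t_{v,w}\|\leq d(V)^2=\delta^{4\ell'}$. If $\ell<\ell'$, we sum over $\beta$ first and apply the lemma with $U$ and $V$ interchanged. This gives $\|t_{v,w}\|\leq\delta^{4\ell}$. In both cases \eqref{eq:towers} yields $\|t_{v,w}\|\leq\delta^{4n/Q}$. Hence
\[
|\Tr(\rho^a|_{P_n})|\leq\delta^{4n/Q}\sum_{v\subset U,\ w\subset V}\dim D(v,w).
\]

In this sum $|v|\leq2\ell$ and $|w|\leq2\ell'$. By Proposition~\ref{prop:green} and \eqref{eq:towers},
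\[
G(v)^hG(w)^{h'}\geq c^{h+h'}(\kappa u)^{2n}.
\]
The numbers $G(v)^hG(w)^{h'}\dim D(v,w)$ occur as distinct terms of the sum in \eqref{eq:Gsum} with $h+h'$ arguments. It follows that
\[
\sum_{v\subset U,\ w\subset V}\dim D(v,w)\leq K^{h+h'}(\kappa u)^{-2n}.
\]
Since $h+h'\leq2Q$, the proof is complete.
\end{proof}

\section{Equidistribution of the eigenvalues}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements about $\|\Gamma\|$ and $a_n$ are Lemma~\ref{lem:growth}, and $1<\eta<\lambda^2$ by \eqref{eq:eta}. Fix an integer $Q\geq1$ with $(4\delta^4)^{1/Q}\leq\kappa$. We show that
\begin{equation}\label{eq:character}
|\Tr(\rho^a|_{W_n})|\leq2K^{2Q}\eta^{\,n}\qquad(0<a<n).
\end{equation}
Write $l=\gcd(a,n)$, $a=sl$ and $n=kl$. Then $0<s<k$, and $s$ is coprime to $k$. If $k\leq Q$, then \eqref{eq:character} follows from Proposition~\ref{prop:small}.

Suppose that $k>Q$, so that $l<n/Q$. For $1\leq i\leq l$, the fraction $si/ki$ has reduced denominator $k$. Proposition~\ref{prop:large} therefore applies to $\nu(Y^i)=\Tr(\rho^{si}|_{P_{ki}})$. Since $ki\leq n$ and $\kappa u<1$, it gives
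\[
|\nu(Y^i)|\leq K^{2Q}\delta^{4n/Q}(\kappa u)^{-2n}.
\]
The same bound holds for $\nu(Y^0)=1$. By Lemma~\ref{lem:indicator}, $\Tr(\rho^a|_{W_n})=\nu(q_l(Y))$, and the coefficients of $q_l$ have absolute values adding up to at most $4^l$. As $(\kappa u)^{-2}=\eta/\kappa$, we obtain
\[
|\Tr(\rho^a|_{W_n})|\leq K^{2Q}(4\delta^4)^{n/Q}(\eta/\kappa)^n\leq K^{2Q}\eta^{\,n}.
\]
This proves \eqref{eq:character}.

Fourier inversion on $\Z/n$ gives
\[
m_{n,\omega}=\frac{a_n}{n}+\frac1n\sum_{a=1}^{n-1}\omega^{-a}\Tr(\rho^a|_{W_n}).
\]
Hence the required estimate holds with $C=2K^{2Q}$. Finally, $a_n^{1/n}\to\lambda^2>\eta$, so $a_n/n>C\eta^n$ for all large $n$. For these $n$, every $m_{n,\omega}$ is positive.
\end{proof}

At finite depth the main term can be made explicit.

\begin{corollary}\label{cor:finite}
Suppose that the subfactor has finite depth, and let $\mathcal I=\sum_{v\text{ even}}d(v)^2$ be its global index. Write $\delta=\lambda+\lambda^{-1}$ with $\lambda>1$. Then there is a $\theta<1$ such that
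\[
m_{n,\omega}=\frac{\lambda^{2n}}{n\,\mathcal I}\bigl(1+O(\theta^n)\bigr),
\]
uniformly in the $n$th root of unity $\omega$.
\end{corollary}
\begin{proof}
Here $\|\Gamma\|=\delta$. The vector $(d(v))_v$ is the Perron--Frobenius eigenvector of $A^2$ on the even vertices. So $\mu$ has an atom of mass $1/\mathcal I$ at $\delta^2$, and the rest of its support is a finite subset of $[0,\delta^2)$. By \eqref{eq:moment}, $a_n$ equals $\lambda^{2n}/\mathcal I$ up to an exponentially small relative error. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
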